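\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\bD}{\mathbf D}
\newcommand{\bu}{\mathbf u}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of delocalization for random band matrices at the edge}
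\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an $N\times N$ complex Gaussian block band matrix on $(\Z/L\Z)^d$, $d\in\{1,2\}$, with band width $W\ge L^\alpha$. Yang and Yin proved that eigenvectors with energies $2-|E|\gg N^{-c_{d,\alpha}}$ are delocalized, where $c_{1,\alpha}=2\alpha-1$ and $c_{2,\alpha}=\alpha$, and that all eigenvectors are delocalized when $\alpha>1-d/6$. We give a short, self-contained proof of this theorem and of the local law behind it. One argument covers both dimensions, the bulk and the edges. We regard the squared Hilbert--Schmidt norms of the resolvent blocks as the conductances of a network. We show that, up to small errors, a Green's function of this network is a supermartingale along the characteristic flow. This replaces the loop hierarchy, the primitive loops and the spatial decay estimates for the resolvent.
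\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random band matrix (RBM) is a random Hamiltonian on a $d$-dimensional lattice of side $L$ that couples only sites within a distance of order $W$. Its eigenvectors are expected to pass from localized to delocalized as $W$ grows. For $d=1$ and bulk energies, the transition was predicted to occur at $W\asymp L^{1/2}$ \cite{FM}. At the spectral edges $\pm2$, the eigenvalue statistics change at the larger scale $W\asymp L^{1-d/6}$ \cite{Sodin,LZ}.

Yau and Yin \cite{Band1D} proved bulk delocalization for $d=1$ and $W\ge L^{1/2+\e}$ by analyzing a hierarchy of equations for traces of products of resolvents, called $G$-loops. The method was extended to $d=2$ \cite{Band2D}, to $d\ge3$ \cite{Band3D}, and to general entries and variance profiles for $d=1$ \cite{ER}. For the localized and critical regimes in $d=1$, see \cite{Drogin,GR}. Yang and Yin \cite{Edge} carried the hierarchy to the spectral edges for $d\in\{1,2\}$, and proved delocalization up to the conjectured mobility edges. Their proof takes the bulk results of \cite{Band1D,Band2D} as input and controls loops of every length.

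The work closest to ours in method is that of Lai and Yang \cite{LY}. They treat the bulk for $d=2$, with $W$ as small as $(\log N)^{1+\e}$. They avoid long loops by interpolating between operator and Hilbert--Schmidt norm bounds for resolvent blocks, and they compare the $2$-loops with a decaying spatial profile. Their theorems do not cover $d=1$ or the edges.

Here we prove the delocalization theorem of \cite{Edge} in full by following one scalar observable, for each pair of blocks, up to one stopping time. We use no earlier result on band matrices. The outside inputs are It\^o calculus, standard Gaussian tail bounds, and Meyer's inequality for the Gaussian divergence.

\subsection{The model and overview of main results}

The following model is that of \cite[Definition 1.2]{Edge}.

\begin{definition}[Random band matrices]\label{def:model}
Let $d\in\{1,2\}$, let $n,W\ge3$ be odd, and put $L=nW$, $N=L^d$ and $M=W^d$. Cut $\Z_L^d$ into cubes of side $W$, called blocks and indexed by $a\in\Z_n^d$. Let $P$ be the transition matrix of the simple random walk on $\Z_n^d$. Given $C^{-1}\le\lambda\le C$, set
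\[
t_0:=\frac{2d\lambda^2}{1+2d\lambda^2},\qquad S:=(1-t_0)I+t_0P .
\]
The Hermitian matrix $H$ has independent centered Gaussian entries on and above the diagonal, with $\E|H_{xy}|^2=S_{ab}/M$ for $x\in a$ and $y\in b$. The diagonal entries are real, and the others are circularly symmetric.
\end{definition}

We always assume that $W\ge L^{\delta_0}$ for some constant $\delta_0>0$. We prove the following.
\begin{itemize}
\item \textbf{Delocalization} (Theorem \ref{thm:deloc}). This is \cite[Theorem 2.1]{Edge}.
\item \textbf{Local law} (Theorem \ref{thm:local}). This contains \cite[Theorem 2.4]{Edge}.
\item \textbf{Absence of outliers} (Theorem \ref{thm:norm}). This bound on $\|H\|$ takes the place of eigenvalue rigidity in the proof of delocalization.
\end{itemize}
We do not reprove the rigidity, quantum diffusion or quantum unique ergodicity theorems of \cite{Edge}.

\subsection{Difficulties and new ideas}

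Let $T_{ab}=M^{-1}\sum_{x\in a,y\in b}|G_{xy}|^2$, where $G$ is the resolvent. The main task is to bound $\max_{a,b}T_{ab}$. Along a suitable flow, $\dd T=T^2\,\dd t+\text{errors}$. This equation amplifies errors in the row sums of $T$, and for $d=2$ it also amplifies errors that act as a drift. In \cite{Band2D,Edge}, these two effects are controlled by sum-zero projections and by a CLT-type cancellation. Both require spatial decay estimates.

We use instead that $T$ has nonnegative entries and that its row sums equal its column sums. Let $A$ be the symmetric part of $T$, and let $\Delta_A$ be the Laplacian of the network with conductances $A_{ab}$. Our observables are quadratic forms of
\[
Q=A+A(\nu+\Delta_A)^{-1}A ,
\]
where $\nu>0$ is an explicit function of time. The entries of $Q$ dominate those of $A$, and $Q$ has three further properties.

First, the term $T^2$ cancels against the derivative of $\nu$, up to small errors and a negative square that contains the antisymmetric part of $T$ (Lemma \ref{lem:drift}). So that part never has to be estimated. Second, $\Delta_A$ is built from the actual row sums, so errors in them do not perturb the small mass $\nu$. The quadratic form of $\Delta_A$ is the squared norm of a commutator with $G$, and the product rule bounds its errors by the form itself (Lemma \ref{lem:weight}). Third, the It\^o correction is controlled by the entries of $(\nu+\Delta_A)^{-1}A$, which are multiples of those of $Q$ (Lemma \ref{lem:mart}). None of these three estimates uses the geometry of the lattice.

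Near the edge there is one more difficulty: the self-consistent equation is unstable. We prove this equation with the error $M^{-1}(1+\max T_{ab})$, without any a priori bound on $G$. That error is small enough for an ordinary continuity argument. The estimate is a form of fluctuation averaging \cite{EKY}, and for Gaussian blocks it follows quickly from Meyer's inequality.

Several ingredients come from earlier work. The characteristic flow is used as in \cite{SW,DY,Band1D}, and we run it on the diagonal blocks only, as is done for the block Anderson model in \cite{TYY}. Closing the estimates at $2$-loops through Schatten norms, keeping only upper bounds, and exploiting block unitary invariance all appear in \cite{LY}. Our use of Ward's identity in quadratic variations is akin to the loop-contraction inequalities of \cite{Band3D}. That a divergence-free drift does not spoil an upper bound is a familiar feature of Nash's energy method \cite{Nash}. The continuation outside $[-2,2]$ is a reduced version of the one in \cite[Section 6.4]{Edge}. Our contribution is the observable $Q$ and its analysis.

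\subsection*{Organization of the remaining text}
Section \ref{sec:main} states the results and deduces delocalization from the other two theorems. Section \ref{sec:tools} sets up the flow and the self-consistent equation. Section \ref{sec:loop} reduces everything to one bound on $T$, which is proved in Section \ref{sec:flow}.

The constants in $\lesssim$, $\asymp$ and $\mathrm O(\cdot)$ do not depend on $N$, $W$, the spectral parameter or time, and $N$ is taken large. Let $I_a$ be the projection onto block $a$. For an $N\times N$ matrix $X$, put $X_{[ab]}=I_aXI_b$. We write $\|X\|$ for the operator norm, $\|X\|_2$ and $\|X\|_4$ for Schatten norms, and $\|X\|_{\max}$ for the largest modulus of an entry. For vectors, $|f|$ is the Euclidean norm. An event holds \emph{with high probability} (w.h.p.) if, for each $D>0$, it has probability at least $1-N^{-D}$ for large $N$. We write $\xi\prec\zeta$ if, for each $\e>0$, w.h.p.\ $|\xi|\le N^\e\zeta$ holds simultaneously for all values of the parameters.

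\section{Main results}\label{sec:main}

Let $\lambda_k$ and $\bu_k$ be the eigenvalues and normalized eigenvectors of $H$.

\begin{theorem}[Delocalization]\label{thm:deloc}
Let $W\ge L^\alpha$ for a constant $\alpha$, and put $c_{1,\alpha}=2\alpha-1$ and $c_{2,\alpha}=\alpha$. Fix $\e,\tau,D>0$, and let $N$ be large enough.
\begin{enumerate}
\item[(i)] If $\mathbf 1_{d=1}/2<\alpha\le1-d/6$, then
\[
\mathbb P\Big(\max_{k:\,|\lambda_k|\le2-N^{-c_{d,\alpha}+\e}}\|\bu_k\|_\infty^2\le N^{-1+\tau}\Big)\ge1-N^{-D}.
\]
\item[(ii)] If $\alpha>1-d/6$, then $\mathbb P\big(\max_{1\le k\le N}\|\bu_k\|_\infty^2\le N^{-1+\tau}\big)\ge1-N^{-D}$.
\end{enumerate}
\end{theorem}

Fix a constant $C_0\ge3$. We consider only $z=E+\ii\eta$ with $|E|\le C_0$ and $0<\eta\le1$. Let $m=m(z)$ be the solution of $-1/m=z+m$ with $\im m>0$. Put
\[
\rho:=\im m,\qquad \gamma:=\eta/\rho,\qquad \omega:=|1-m^2|,\qquad \ell:=\min(n,\gamma^{-1/2}),\qquad \kappa:=\big||E|-2\big| .
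\]
The quadratic equation for $m$ gives $|m|^{-2}=1+\gamma\asymp1$ and $\rho\le\omega\le2$, as well as the standard estimates
\begin{equation}\label{eq:m}
\omega\asymp\sqrt{\kappa+\eta},\qquad
\rho\asymp\begin{cases}\sqrt{\kappa+\eta},&|E|\le2,\\ \eta/\sqrt{\kappa+\eta},&|E|>2.\end{cases}
\end{equation}
With $G=G(z)=(H-z)^{-1}$, define
\begin{equation}\label{eq:gT}
g_a:=M^{-1}\tr(I_aG),\qquad \Lambda:=\max_a|g_a-m|,\qquad T_{ab}:=M^{-1}\|G_{[ab]}\|_2^2 .
\end{equation}
For a constant $\fd>0$, let
\[
\bD_\fd:=\{z:\ |E|\le C_0,\ 0<\eta\le1,\ M\ell^d\eta\rho\ge N^\fd\}.
\]
On this domain $\gamma\ge\eta\ge N^{-1}$. For small enough $\fd$, it contains the domain of \cite[Theorem 2.4]{Edge}; see (5.3)--(5.4) there.

\begin{theorem}[Local law]\label{thm:local}
For each constant $\fd>0$, uniformly in $z\in\bD_\fd$,
\[
\|G-mI\|_{\max}\prec\sqrt{\frac{\rho}{M\ell^d\eta}},\qquad
\Lambda\prec\frac{\rho}{M\ell^d\eta\,\omega},\qquad
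\|T\|_{\max}\prec\frac{\rho}{\ell^d\eta}.
\]
\end{theorem}

\begin{theorem}[Absence of outliers]\label{thm:norm}
If $W\ge L^\alpha$ for a constant $\alpha>1-d/6$, then $\|H\|\le2+n^{-4}$ w.h.p.
\end{theorem}

We will use the hypothesis $\alpha>1-d/6$ in the form
\begin{equation}\label{eq:super}
n^6\le N^{1-c_0},\qquad c_0:=1-6(1-\alpha)/d\in(0,1).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:deloc}]
Take a small constant $\fd<\min(\e,\tau,1)/2$. For $|E|\le3$, choose by continuity an $\eta\in(0,1)$ with $\eta\rho=N^{-1+2\fd}$, and put $z_E=E+\ii\eta$. By Theorem \ref{thm:local}, w.h.p.\ $\im G_{xx}\le2\rho$ for all $x$ throughout $\bD_\fd$. If $E=\lambda_k$ and $z_E\in\bD_\fd$, the spectral theorem then gives
\[
|\bu_k(x)|^2\le\eta\im G_{xx}(z_E)\le2N^{-1+2\fd}\le N^{-1+\tau}.
\]
It remains to check that $z_E\in\bD_\fd$ for the energies in question.

In case (i), \eqref{eq:m} gives $\rho^2\gtrsim\kappa\ge N^{-c_{d,\alpha}+\e}\ge N^{2-d+\e}/W^2$. Hence, for both values of $d$,
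\[
M\ell^d\eta\rho=\min\big(N^{2\fd},\ (W\rho)^d(\eta\rho)^{1-d/2}\big)\gtrsim\min(N^{2\fd},N^{\e/2}).
\]

In case (ii), take also $2\fd\le c_0$. By Theorem \ref{thm:norm}, we may assume that $|E|\le2+n^{-4}$. Then \eqref{eq:m} gives $\gamma^2\lesssim n^{-4}+\eta$. Since $\eta^2=\gamma N^{-1+2\fd}\le\gamma n^{-6}$, we get $\gamma^4\lesssim n^{-8}+\gamma n^{-6}$, and so $\gamma\lesssim n^{-2}$. Thus $\ell\asymp n$ and $M\ell^d\eta\rho\asymp N^{2\fd}$.
\end{proof}

\section{Main tools}\label{sec:tools}

\subsection{Flows}

Let $H^\circ$ be $H$ with its diagonal blocks set to zero. Each block of $H$ has norm $\mathrm O(1)$ with probability $1-\mathrm O(e^{-cM})$ \cite[Section 4.4]{Ver}, and each block row has $2d+1$ nonzero blocks. Together with the $\chi^2$ tail bound, this shows that w.h.p.
\begin{equation}\label{eq:gauss}
\|H\|+\|H^\circ\|\lesssim1,\qquad \|H^\circ_{[ab]}\|_2^2\gtrsim MP_{ab}\quad\text{for all }a,b.
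\end{equation}

Let $V_s$ be a block diagonal matrix, independent of $H^\circ$, whose blocks are independent Hermitian Brownian motions with entry variance $s/M$. We first switch on the hopping and then the diagonal blocks:
\[
H_t:=\begin{cases}\sqrt{t/t_0}\,H^\circ,&0\le t\le t_0,\\ H^\circ+V_{t-t_0},&t_0\le t\le1.\end{cases}
\]
We may take $H_1=H$. The entry variances of $H_t$ are $(S_t)_{ab}/M$, where
\[
S_t:=tI-\min(t,t_0)(I-P)
\]
has nonnegative entries and row sums $t$. Given $z$, and with $m=m(z)$ held fixed, put
\[
z_t:=z+(1-t)m,\qquad \eta_t:=\im z_t,\qquad \mu_t:=\frac{\rho}{\eta_t}=\frac1{1-t+\gamma},\qquad G_t:=(H_t-z_t)^{-1}.
\]
Then $z_t+tm=-1/m$, $G_0=mI$ and $G_1=G(z)$. We define $g_t$, $\Lambda_t$ and $T_t$ from $G_t$ by \eqref{eq:gT}, and we often omit the subscript $t$.

\subsection{\texorpdfstring{$G$}{G}-loops and Dirichlet forms}

Ward's identity $GG^*=G^*G=\eta_t^{-1}\im G$ gives
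\begin{equation}\label{eq:ward}
\sum_bT_{ab}=\sum_bT_{ba}=\frac{\im g_a}{\eta_t}=:r_a .
\end{equation}
For a real matrix $X$ and a real vector $f$, both indexed by blocks, write
\[
X^s:=\tfrac12(X+X^\top),\qquad (\Delta_Xf)_a:=\sum_bX^s_{ab}(f_a-f_b),\qquad
\cE_X(f):=\langle f,\Delta_Xf\rangle=\frac12\sum_{a,b}X_{ab}(f_a-f_b)^2 .
\]
Let $F:=\sum_af_aI_a$. Every $N\times N$ matrix $Y$ satisfies $[F,Y]_{[ab]}=(f_a-f_b)Y_{[ab]}$. In particular,
\begin{equation}\label{eq:comm}
\cE_T(f)=\frac1{2M}\big\|[F,G]\big\|_2^2 .
\end{equation}

For $t\ge t_0$, write $\dd V$ for $\dd H_t$. It satisfies $\dd V\,Y\,\dd V=M^{-1}\sum_c\tr(I_cY)I_c\,\dd t$. It\^o's formula gives
\[
\dd G=-G\,\dd V\,G+GKG\,\dd t,\qquad K:=\sum_c(g_c-m)I_c .
\]
Applying the product rule to $T_{ab}=M^{-1}\tr(I_aGI_bG^*)$, we obtain
\begin{equation}\label{eq:dT}
\dd T=(T^2+\cW)\,\dd t+\dd\cB .
\end{equation}
Here $T^2$ comes from the covariation of $G$ and $G^*$. The weight term and the martingale term are
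\begin{equation}\label{eq:WB}
\cW_{ab}=\frac2M\re\tr(I_aGKGI_bG^*),\qquad \dd\cB_{ab}=-\frac2M\re\tr(GI_bG^*I_aG\,\dd V).
\end{equation}

\subsection{Propagators}

We need two deterministic estimates.

\begin{lemma}\label{lem:prop}
Uniformly in $z$ and $t\in[0,1]$,
\[
(\gamma+\Delta_P)^{-1}_{aa}\lesssim\frac{\log N}{\gamma\ell^d},\qquad \big\|(m^{-2}-S_t)^{-1}\big\|_{\infty\to\infty}\lesssim\omega^{-1}.
\]
\end{lemma}

\begin{proof}
The symbol of $\Delta_P=I-P$ is $d^{-1}\sum_j(1-\cos p_j)\asymp|p|^2$ for $p\in[-\pi,\pi]^d$. So the first quantity is comparable to $n^{-d}\sum_p(\gamma+|p|^2)^{-1}$, summed over the points of $(2\pi/n)\Z^d$ in this cube. The term $p=0$ contributes $1/(\gamma n^d)$. The others contribute $\mathrm O(\ell)$ if $d=1$ and $\mathrm O(\log n)$ if $d=2$. The first bound follows from $\ell\le n$ and $\gamma\ell^2\le1$.

The symbol $s(p)$ of $S_t$ satisfies $s\ge-t_0$ and $1-s\gtrsim|p|^2$, as well as $|\nabla s|\lesssim|p|$ and $|\nabla^2s|\lesssim1$. Since $|m|<1$, we have $|m^{-2}-s|\ge1-|s|\gtrsim1-s$. Also $\omega\le|m^{-2}-1|\le|m^{-2}-s|+1-s$. Hence $|m^{-2}-s|\gtrsim\omega+|p|^2$, and $\phi:=(m^{-2}-s)^{-1}$ satisfies
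\[
\Big|\phi-\omega\sum_j\partial_j^2\phi\Big|\lesssim(\omega+|p|^2)^{-1}.
\]
By Cauchy--Schwarz and Parseval, its Fourier coefficients obey
\[
\Big(\sum_{a\in\Z^d}|\wh\phi(a)|\Big)^2\lesssim\sum_{a\in\Z^d}\frac1{(1+\omega|a|^2)^2}\int_{\R^d}\frac{\dd p}{(\omega+|p|^2)^2}\lesssim\omega^{-d/2}\,\omega^{d/2-2}=\omega^{-2}.
\]
The kernel of $(m^{-2}-S_t)^{-1}$ is the periodization of $\wh\phi$, which proves the second bound.
\end{proof}

\subsection{The self-consistent equation}

We use Meyer's inequality \cite[Section 1.5]{Nualart} in the following form. Let $\zeta$ be a standard Gaussian vector in $\R^k$. Let $u:\R^k\to\mathbb C^k$ be smooth, with $u$ and $\nabla u$ bounded, and put $\delta(u):=\sum_i(\zeta_iu_i-\partial_iu_i)$. For each $q\in(1,\infty)$ there is a constant $C_q$, independent of $k$, such that
\begin{equation}\label{eq:meyer}
\E|\delta(u)|^q\le C_q\,\E\big(|u|^q+\|\nabla u\|_2^q\big).
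\end{equation}

\begin{lemma}\label{lem:sce}
There is a constant $c_1\in(0,1)$ such that, for each $\e>0$, the following holds w.h.p.\ simultaneously for all $t\in[0,1]$ and all $z$ with $\eta\ge N^{-1}$:
\[
\Lambda_t\le c_1\rho\quad\Longrightarrow\quad\Lambda_t\le N^\e\,\frac{1+\|T_t\|_{\max}}{M\omega}.
\]
\end{lemma}

\begin{proof}
Put $\xi_a:=1+(z_t+(S_tg)_a)g_a$. We claim that
\begin{equation}\label{eq:xi}
M\xi_a\prec1+\|T\|_{\max}.
\end{equation}
Fix $t$, $z$ and $a$. Write the part of $H_t$ lying in block row or block column $a$ as $\sum_i\zeta_iX_i$, where the $\zeta_i$ are independent standard real Gaussians and the $X_i$ are deterministic Hermitian matrices. Condition on the rest of $H_t$. Since the entry variances are at most $1/M$, every matrix $Y$ satisfies
\begin{equation}\label{eq:cov}
\sum_i|\tr(X_iY)|^2\le M^{-1}\|Y\|_2^2,\qquad \sum_i\|YX_iY\|_2^2\le M^{-1}\|Y\|_2^4 .
\end{equation}
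Let $u_i:=\tr(I_aX_iG)$. We have $\partial_iG=-GX_iG$, $H_tG=I+z_tG$, and $\sum_iI_aX_iGX_i=(S_tg)_aI_a$. Therefore
\[
\delta(u)=\tr(I_aH_tG)+M(S_tg)_ag_a=M\xi_a .
\]

Let $\Pi$ be the projection onto block $a$ and its neighbors. Put $\Gamma:=\Pi G\Pi$ and $y:=1+M^{-1}\|\Gamma\|_2^2$, so that $y\lesssim1+\|T\|_{\max}$. Since $X_i=\Pi X_i\Pi$, we have $u_i=\tr(X_i\Gamma I_a)$ and $\partial_i\Gamma=-\Gamma X_i\Gamma$. So \eqref{eq:cov} gives
\[
|u|\le y^{1/2},\qquad\|\nabla u\|_2\le y,\qquad|\nabla y|\le2y^{3/2}.
\]
It follows that $|u/y|\le1$ and $\|\nabla(u/y)\|_2\le3$, and that
\[
|\delta(u)/y-\delta(u/y)|=|u\cdot\nabla y|/y^2\le2 .
\]
By \eqref{eq:meyer} applied to $u/y$, each moment of $M|\xi_a|/y$ is bounded. Markov's inequality proves \eqref{eq:xi} for fixed $(t,z,a)$. Both sides of \eqref{eq:xi} are $N^{\mathrm O(1)}$-Lipschitz in $(H_t,t,z)$, and w.h.p.\ $\|H_t-H_s\|\le N^2|t-s|^{1/3}$ for all $s,t$. A union bound over a polynomially fine grid therefore makes \eqref{eq:xi} simultaneous.

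Now put $v_a:=g_a-m$. Since $z_t+tm=-1/m$, the definition of $\xi_a$ reads
\[
m\,[(m^{-2}-S_t)v]_a=v_a(S_tv)_a-\xi_a .
\]
Lemma \ref{lem:prop} yields $\Lambda\le C\omega^{-1}(\Lambda^2+\max_a|\xi_a|)$. If $\Lambda\le c_1\rho\le c_1\omega$ with $c_1$ small, the quadratic term can be absorbed into the left side. The lemma now follows from \eqref{eq:xi}.
\end{proof}

\section{The \texorpdfstring{$2$-$G$}{2-G} loop estimate}\label{sec:loop}

For $z\in\bD_\fd$, define
\begin{equation}\label{eq:param}
\vartheta:=\frac{(\log N)^2}{\gamma\ell^d},\qquad \beta:=\sqrt{\frac{\vartheta}{M\rho^2}}=\frac{\log N}{\sqrt{M\ell^d\eta\rho}}\le N^{-\fd/3}.
\end{equation}
Since $\gamma\ell^d\le\gamma^{1-d/2}\lesssim1$, we have $\vartheta\gtrsim(\log N)^2$.

\begin{theorem}[$2$-$G$ loop bound]\label{thm:loop}
For each $z\in\bD_\fd$, w.h.p.\ $\|T(z)\|_{\max}\le2\vartheta$ and $\Lambda(z)\le\beta\rho$. The probability bound is uniform in $z$.
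\end{theorem}

We first deduce the two remaining results of Section \ref{sec:main}.

\subsection{Proof of Theorem \ref{thm:local}}

Fix $z\in\bD_\fd$. Theorem \ref{thm:loop} gives the bound on $T$. Lemma \ref{lem:sce} at $t=1$ then gives $\Lambda\prec\vartheta/(M\omega)$, which is the averaged law.

Let $U$ be block diagonal with independent Haar unitary blocks, independent of $H$. Conjugation by $U$ preserves the law of $H$ and the values of $g$ and $T$. For $x\in a$ and $y\in b$,
\[
(U^*GU)_{xy}-\delta_{xy}g_a=\langle U\mathbf e_x,Y\,U\mathbf e_y\rangle,\qquad Y:=G_{[ab]}-\delta_{ab}g_aI_a .
\]
Here $\tr Y=0$ and $\|Y\|_2^2\le MT_{ab}$. If $a\ne b$, the two vectors are independent and uniform on the unit spheres of their blocks. If $a=b$, polarization reduces the expression to at most four forms $\langle w,Yw\rangle$ with $w$ uniform on the sphere.

Write each uniform vector as a standard complex Gaussian vector divided by its norm. The norms are of order $\sqrt M$ w.h.p. Given $H$, the numerator is a centered Gaussian polynomial of degree two with variance $\|Y\|_2^2$. By hypercontractivity \cite[Section 1.4]{Nualart}, its $L^q$ norm is at most $C_q\|Y\|_2$ for every $q$. Hence
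\[
G_{xy}-\delta_{xy}g_a\prec\sqrt{T_{ab}/M}.
\]
Since $\Lambda\le\beta\rho=\sqrt{\vartheta/M}$, the entrywise law follows. All the quantities involved are $N^{\mathrm O(1)}$-Lipschitz on $\bD_\fd$, so a union bound over a fine net gives uniformity in $z$. \qed

\subsection{Proof of Theorem \ref{thm:norm}}

By \eqref{eq:gauss}, we can choose $C_0$ so that $\|H\|\le C_0$ w.h.p. Put $\fd:=c_0/10$, with $c_0$ as in \eqref{eq:super}. We argue deterministically on the events of Theorem \ref{thm:local} and Lemma \ref{lem:sce}, both taken with $\e=\fd/2$.

Let $2+n^{-4}\le|E|\le C_0$, and put $l:=\kappa^{-1/4}$, so that $1\lesssim l\le n$. Define $\eta_-\le\eta_+$ by
\[
\eta_-^2:=\frac{N^{-2\fd}}{Nl^2},\qquad \eta_+^2:=\frac{N^{2\fd}}{Ml^{d+2}}.
\]
By \eqref{eq:super}, $\eta_-\ge N^{-1}$ and $(\eta_+/\kappa)^2\le N^{2\fd}n^6/N\le1$. Thus, for $\eta\in[\eta_-,\eta_+]$, \eqref{eq:m} gives
\[
\rho\asymp\eta l^2,\qquad\omega\asymp l^{-2},\qquad\ell\asymp l .
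\]
At $z_+=E+\ii\eta_+$ we have $M\ell^d\eta\rho\asymp N^{2\fd}$. So $z_+\in\bD_\fd$, and Theorem \ref{thm:local} gives $\Lambda(z_+)\le N^{-\fd}\rho(z_+)$ and $\|T(z_+)\|_{\max}\le N^\fd l^{2-d}$.

Suppose that $\Lambda(z)\le c_1\rho(z)$ at some $z=E+\ii\eta$ with $\eta\in[\eta_-,\eta_+]$. The resolvent identity and \eqref{eq:ward} give
\[
T_{ab}(z)\le2T_{ab}(z_+)+\frac{2\eta_+^2}M\|I_aG(z)\|_2^2\,\|G(z_+)I_b\|_2^2\lesssim N^\fd l^{2-d}+M\eta_+^2l^4\lesssim N^{2\fd}l^{2-d}.
\]
Since $\rho\gtrsim N^{-1/2-\fd}l$, Lemma \ref{lem:sce} improves the assumed bound to
\[
\frac{\Lambda(z)}{\rho(z)}\lesssim\frac{N^{1/2+4\fd}\,l^{3-d}}M\le\frac{N^{4\fd}n^3}{N^{1/2}}\le N^{-\fd}.
\]
By continuity, $\Lambda\le c_1\rho$ persists down to $\eta_-$. Consequently,
\[
\eta_-\im\tr G(E+\ii\eta_-)\lesssim N\eta_-^2l^2=N^{-2\fd}.
\]
The left side would be at least $1$ if $E$ were an eigenvalue. \qed

\section{Analysis of the flow}\label{sec:flow}

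This section proves Theorem \ref{thm:loop}. Fix $z\in\bD_\fd$. Note that $\vartheta/(M\omega)\le\beta^2\rho$. So Lemma \ref{lem:sce} with $\e=\fd/4$ shows that w.h.p., for all $t\in[0,1]$,
\begin{equation}\label{eq:improve}
\Lambda_t\le\beta\rho\ \ \text{and}\ \ \|T_t\|_{\max}\le2\vartheta\quad\Longrightarrow\quad\Lambda_t\le\beta\rho/2 .
\end{equation}

\subsection{Dynamics of the observable}

For $t\in[t_0,1]$, define
\[
\sigma:=\frac1{1-t+\gamma/2},\qquad \nu:=\sigma-\mu>0,\qquad A:=T^s,\qquad R:=(\nu+\Delta_A)^{-1},\qquad Q:=A+ARA .
\]
To see the reason for this choice, suppose that $T$ were symmetric and invertible with row sums $\mu$. Then $Q$ would equal $(T^{-1}-\sigma^{-1})^{-1}$, which is conserved by the equation $\dot T=T^2$.

By \eqref{eq:ward}, $R^{-1}=\diag(\nu+r_c)-A$, and $A$ has row sums $r_c$. So $R$ is symmetric and positive definite, and its Neumann series shows that its entries are nonnegative. Multiplying $\diag(\nu+r_c)R=I+AR$ on the right by $A$, we find
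\begin{equation}\label{eq:Q}
0\le A_{cj}\le Q_{cj}=(\nu+r_c)(RA)_{cj}.
\end{equation}

Use the filtration generated by $H^\circ$ and $V$, and introduce the stopping time
\[
t_*:=1\wedge\inf\{t\ge t_0:\ \Lambda_t\ge\beta\rho\ \text{ or }\ \|Q_t\|_{\max}\ge\vartheta\}.
\]
Fix two blocks $a_0,b_0$, possibly equal, and put
\[
h:=\mathbf e_{a_0}+\mathbf e_{b_0},\qquad f:=RAh,\qquad \Phi:=\langle h,Qh\rangle=\langle h,Ah\rangle+\langle f,Ah\rangle .
\]
Then $2Q_{a_0b_0}\le\Phi\le4\|Q\|_{\max}$. For $t_0\le t<t_*$, \eqref{eq:ward} and \eqref{eq:Q} give
\begin{equation}\label{eq:ap1}
|r_c-\mu|\le\beta\mu,\qquad \|A\|_{\max}\le\vartheta,\qquad \|RA\|_{\max}\le2\vartheta/\mu,\qquad 0\le f_c\le4\vartheta/\mu .
\end{equation}
For the same times, \eqref{eq:comm} gives
\begin{equation}\label{eq:ap2}
\frac1{2M}\big\|[F,G]\big\|_2^2=\cE_T(f)\le\langle f,R^{-1}f\rangle=\langle f,Ah\rangle\le4\vartheta ,
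\end{equation}
and Ward's identity gives
\begin{equation}\label{eq:ap3}
\|I_bG\|_4^2=\|GI_b\|_4^2=\|GI_bG^*\|_2=\eta_t^{-1}\|(\im G)_{[bb]}\|_2\le\sqrt{M\vartheta}/\eta_t .
\end{equation}

We view $\Phi$ as a smooth function of $(A,\nu)$. Its $\nu$-derivative is $-|f|^2$. When $A$ is replaced by $A+X^s$, the resolvent expansion of $R$ shows that the terms of first and second order in $X$ are
\[
\cD(X):=\langle h,Xh\rangle+2\langle f,X^sh\rangle-\cE_X(f)\qquad\text{and}\qquad\big\langle X^sh-\Delta_Xf,\ R\,(X^sh-\Delta_Xf)\big\rangle .
\]
By \eqref{eq:dT} and It\^o's formula,
\begin{equation}\label{eq:ito}
\dd\Phi=\big[\cD(T^2)-\dot\nu|f|^2\big]\dd t+\cD(\cW)\,\dd t+\langle\dd w,R\,\dd w\rangle+\dd\cM ,
\end{equation}
where
\[
\dd w:=\dd\cB^sh-\Delta_{\dd\cB}f,\qquad \dd\cM:=\cD(\dd\cB),\qquad\cM_{t_0}:=0 .
\]
Here $\langle\dd w,R\,\dd w\rangle$ stands for $\sum_{c,c'}R_{cc'}\,\dd[w_c,w_{c'}]$. We bound the initial value of $\Phi$ and then each term of \eqref{eq:ito}.

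\subsection{Step 1: The initial network}

\begin{lemma}\label{lem:init}
W.h.p., $\Lambda_{t_0}\le\beta\rho/2$ and $\|Q_{t_0}\|_{\max}\lesssim\vartheta/\log N$.
\end{lemma}

\begin{proof}
For $t\le t_0$ we have $\mu_t\lesssim1$. As long as $\Lambda_t\le\beta\rho$, \eqref{eq:ward} therefore gives $\|T_t\|_{\max}\le\max_cr_c\lesssim1$. Since $\Lambda_0=0$, \eqref{eq:improve} and continuity show that $\Lambda_t\le\beta\rho/2$ on $[0,t_0]$.

Now let $t=t_0$. For any real vector $\varphi$, put $F_\varphi=\sum_a\varphi_aI_a$. Then $[H^\circ,F_\varphi]=(H^\circ-z_t)[F_\varphi,G](H^\circ-z_t)$. By \eqref{eq:gauss} and \eqref{eq:comm},
\[
\cE_P(\varphi)\lesssim M^{-1}\big\|[H^\circ,F_\varphi]\big\|_2^2\lesssim M^{-1}\big\|[F_\varphi,G]\big\|_2^2=2\cE_A(\varphi).
\]
Also $\nu_{t_0}\asymp\gamma$. Hence $R\le C(\gamma+\Delta_P)^{-1}$ as quadratic forms. The largest entry of a positive definite matrix lies on its diagonal, so Lemma \ref{lem:prop} gives $\|R\|_{\max}\lesssim\vartheta/\log N$. The row sums of $A$ are $\mathrm O(1)$, and therefore $\|Q\|_{\max}\lesssim1+\|R\|_{\max}\lesssim\vartheta/\log N$.
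\end{proof}

\subsection{Step 2: The leading term}

\begin{lemma}\label{lem:drift}
For $t_0\le t<t_*$, we have $\cD(T^2)-\dot\nu|f|^2\le16\beta\mu\vartheta$.
\end{lemma}

\begin{proof}
Let $J:=T-A$ be the antisymmetric part of $T$. Since $(T^2)^s=A^2-J^\top J$,
\[
\cD(T^2)=|Ah|^2-|Jh|^2+2\langle Af,Ah\rangle-2\langle Jf,Jh\rangle-\cE_{T^2}(f).
\]
Put $\Sigma:=\diag(\mu-r_c)$ and $\wt A:=A+\Sigma$. All row and column sums of $T+\Sigma=\wt A+J$ equal $\mu$, so those of its square equal $\mu^2$. Diagonal matrices do not contribute to $\cE$. Thus
\[
\cE_{T^2}(f)+\cE_{\Sigma T+T\Sigma}(f)=\mu^2|f|^2-\langle f,(\wt A+J)^2f\rangle=\mu^2|f|^2-|\wt Af|^2+|Jf|^2 .
\]
Next, $R^{-1}=\sigma-\wt A$, which gives $\sigma f=Ah+\wt Af$. Since $\dot\nu=\sigma^2-\mu^2$,
\[
\dot\nu|f|^2=|Ah+\wt Af|^2-\mu^2|f|^2 .
\]
Combining the three displays yields the identity
\begin{equation}\label{eq:key}
\cD(T^2)-\dot\nu|f|^2=-|J(h+f)|^2-2\langle\Sigma f,Ah\rangle+\cE_{\Sigma T+T\Sigma}(f).
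\end{equation}
We drop the first term. The entries of $f$, $Ah$ and $T$ are nonnegative, and $\|\Sigma\|\le\beta\mu$. So the other two terms add up to at most $2\beta\mu\big(\langle f,Ah\rangle+\cE_T(f)\big)$. Now apply \eqref{eq:ap2}.
\end{proof}

\subsection{Step 3: The weight term}

\begin{lemma}\label{lem:weight}
For $t_0\le t<t_*$, we have $|\cD(\cW)|\lesssim\beta\mu\vartheta$.
\end{lemma}

\begin{proof}
We have $\|K\|\le\beta\rho$ and $\|G\|\le1/\eta_t$, so $\|K\|\|G\|\le\beta\mu$. By \eqref{eq:WB}, H\"older's inequality and \eqref{eq:ap3},
\[
|\cW_{ab}|\le\frac2M\|I_aG\|_4\,\|K\|\,\|GI_b\|_4\,\|G_{[ab]}\|_2\lesssim\beta\mu\vartheta .
\]
This bounds $\langle h,\cW h\rangle$. By Cauchy--Schwarz and \eqref{eq:ward},
\[
\sum_a|\cW_{ab}|\le\frac2M\|GKGI_b\|_2\,\|GI_b\|_2\le2\beta\mu r_b\lesssim\beta\mu^2 ,
\]
and the row sums obey the same bound. Since $\|f\|_\infty\le4\vartheta/\mu$, this bounds $\langle f,\cW^sh\rangle$. Finally, $F$ commutes with $K$, so $[F,GKG]=[F,G]KG+GK[F,G]$. Hence, by \eqref{eq:ap2},
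\[
|\cE_\cW(f)|=\frac1M\big|\re\tr\big([F,GKG][F,G]^*\big)\big|\le\frac{2\beta\mu}M\big\|[F,G]\big\|_2^2\le16\beta\mu\vartheta .\qedhere
\]
\end{proof}

\subsection{Step 4: The martingale term}

\begin{lemma}\label{lem:mart}
For $t_0\le t<t_*$, we have $\langle\dd w,R\,\dd w\rangle\lesssim\beta^2\mu\vartheta\,\dd t$ and $\dd[\cM]\lesssim\beta\mu\vartheta^2\,\dd t$.
\end{lemma}

\begin{proof}
The blocks of $V$ are independent. So, for any adapted matrices $Y$ and $Y'$, the covariation satisfies
\begin{equation}\label{eq:bracket}
\big|\re\tr(Y\dd V)\cdot\re\tr(Y'\dd V)\big|\le\frac1M\sum_k\|Y_{[kk]}\|_2\,\|Y'_{[kk]}\|_2\,\dd t .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\langle\dd y,R\,\dd y\rangle\lesssim\beta^2\mu\vartheta\,\dd t\qquad\text{for}\quad\dd y=\dd\cB^sh\quad\text{and}\quad\dd y=\Delta_{\dd\cB}f .
\end{equation}
By the triangle inequality, it is enough to treat the vectors with entries $\dd\cB_{cb}$, for fixed $b$, and $\sum_j(f_c-f_j)\dd\cB_{cj}$, together with their analogues for $\cB^\top$. Transposing $\cB$ amounts to replacing $G$ by $G^*$. This affects none of the bounds \eqref{eq:ap1}--\eqref{eq:ap3}, so we consider only $\cB$.

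For the second vector, expanding the commutators shows that
\[
\sum_j(f_c-f_j)\,GI_jG^*I_cG=GG^*I_c[F,G]+[F,G]G^*I_cG+[GG^*I_cG,F].
\]
The last term has vanishing diagonal blocks, so its trace against $\dd V$ is zero. By \eqref{eq:WB} and Ward's identity, both vectors are therefore sums of at most two vectors of the form
\[
\dd y_c=-\frac2M\re\tr(Y_c\,\dd V),\qquad Y_c=ZI_cG\ \ \text{or}\ \ Y_c=(\im G)I_cZ ,
\]
where $Z$ is one of $GI_bG^*$, $[F,G]G^*$ and $[F,G]/\eta_t$. In each case $Z$ does not depend on $c$, and $\|Z\|_2^2\le8M\vartheta/\eta_t^2$ by \eqref{eq:ap2} and \eqref{eq:ap3}.

Let $q_{ck}$ be $\|Z_{[kc]}\|_2$ for the first form of $Y_c$, and $\|Z_{[ck]}\|_2$ for the second. Then $\|(Y_c)_{[kk]}\|_2\le\sqrt{2MA_{ck}}\,q_{ck}$ and $\sum_{c,k}q_{ck}^2=\|Z\|_2^2$. We apply \eqref{eq:bracket}, followed by
\[
2\sqrt{A_{ck}A_{c'k}}\,q_{ck}q_{c'k}\le A_{c'k}q_{ck}^2+A_{ck}q_{c'k}^2 .
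\]
Since $R$ is symmetric with nonnegative entries, this gives
\[
\frac{\langle\dd y,R\,\dd y\rangle}{\dd t}\le\frac8{M^2}\sum_{k,c,c'}R_{cc'}\sqrt{A_{ck}A_{c'k}}\,q_{ck}q_{c'k}\le\frac8{M^2}\sum_{k,c}(RA)_{ck}\,q_{ck}^2\lesssim\frac{\vartheta^2}{M\mu\eta_t^2}=\beta^2\mu\vartheta ,
\]
where we used \eqref{eq:ap1} for $RA$. This proves \eqref{eq:claim}, and with it the first assertion.

For the second assertion, write
\[
\dd\cM=\langle h,\dd\cB\,h\rangle+2\langle f,\dd\cB^sh\rangle-\langle f,\Delta_{\dd\cB}f\rangle .
\]
Cauchy--Schwarz gives $\langle f,\dd y\rangle^2\le\langle f,R^{-1}f\rangle\langle\dd y,R\,\dd y\rangle$. By \eqref{eq:ap2} and \eqref{eq:claim}, the last two terms thus have quadratic variation $\mathrm O(\beta^2\mu\vartheta^2)\,\dd t$. The first term is a sum of four entries of $\dd\cB$. For each entry, \eqref{eq:bracket} and \eqref{eq:ap3} give
\[
\frac{\dd[\cB_{ab}]}{\dd t}\le\frac4{M^3}\sum_k\|(GI_bG^*)_{[ka]}\|_2^2\,\|G_{[ak]}\|_2^2\le\frac{8\vartheta}{M^2}\|GI_b\|^2\,\|G_{[ab]}\|_2^2\lesssim\frac{\vartheta^2}M\cdot\frac{\sqrt{M\vartheta}}{\eta_t}=\beta\mu\vartheta^2 .\qedhere
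\]
\end{proof}

\subsection{Step 5: Proof of Theorem \ref{thm:loop}}

We have $\int_{t_0}^1\mu_t\,\dd t\le\log(1+1/\gamma)\lesssim\log N$. Integrating \eqref{eq:ito} and applying Lemmas \ref{lem:drift}--\ref{lem:mart} gives, almost surely,
\[
\Phi_{t_*}\le\Phi_{t_0}+C\beta\vartheta\log N+\cM_{t_*},\qquad[\cM]_{t_*}\le C\beta\vartheta^2\log N .
\]
The exponential inequality for continuous martingales yields
\[
\mathbb P(\cM_{t_*}\ge\vartheta/2)\le\exp\big(-c/(\beta\log N)\big).
\]
Recall that $\beta\le N^{-\fd/3}$. Together with Lemma \ref{lem:init}, this shows that w.h.p.\ $2Q_{a_0b_0}\le\Phi\le\vartheta$ at time $t_*$. A union bound over $(a_0,b_0)$ gives $\|Q_{t_*}\|_{\max}\le\vartheta/2$, and hence $\|T_{t_*}\|_{\max}\le\vartheta$ by \eqref{eq:Q}.

By Lemma \ref{lem:init} and continuity, w.h.p.\ $\Lambda_{t_*}\le\beta\rho$. So \eqref{eq:improve} gives $\Lambda_{t_*}\le\beta\rho/2$. Neither stopping condition holds at $t_*$, and therefore $t_*=1$ w.h.p. Since $G_1=G(z)$, this proves Theorem \ref{thm:loop} and completes the proofs of Theorems \ref{thm:deloc}--\ref{thm:norm}. \qed

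\end{document}
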